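\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,lmodern,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\eps{\varepsilon}

\begin{document}

\title[Phase space densities and uncertainty for POVM]{Phase space densities
and entropic uncertainty\\ for positive operator valued measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rumin's uncertainty principle bounds the entropy of a state by those of two
measurements whose Liouville measure is dominated by a product. We drop this
domination, and bound the entropy of the state by the entropies of
nonnegative phase space densities having the two measurements as marginals.
For R\'enyi entropies of order $q$ this holds exactly when $q\leq 3/2$, and it
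holds up to an additive constant exactly when $q\leq2$. A single density serves
for all $q\leq 2$, with an optimal loss of one bit. We also find exactly how
much the marginals must be relaxed to reach majorization. This gives a
remainder term in Rumin's inequality and the whole range of its R\'enyi
versions.
\end{abstract}

\keywords{entropy, POVM, uncertainty principle, majorization, trace inequalities}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Let $\rho$ be a state on a separable Hilbert space $H$, that is, a positive
operator whose trace $\tau(\rho)$ equals one. Let $P$ and $Q$ be positive
operator valued measures (POVM) on $H$, defined on standard Borel spaces $X$
and $Y$. Measuring $\rho$ produces two probability measures
$\nu_P=\tau(\rho P(\cdot))$ and $\nu_Q=\tau(\rho Q(\cdot))$. Following Rumin
\cite{Rumin12}, we equip the phase space $X\times Y$ with the \emph{Liouville
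measure}
\[
\mu_{PQ}(\Omega\times\Omega')
=\tau\bigl(P(\Omega)^{1/2}Q(\Omega')P(\Omega)^{1/2}\bigr).
\]
We assume throughout that there are Borel sets $X_n\nearrow X$ and
$Y_n\nearrow Y$ with $\mu_{PQ}(X_n\times Y_n)<\infty$, so that this formula
defines a unique $\sigma$-finite measure.

For a probability density $f$ on a measure space $(Z,m)$, and for a state, the
R\'enyi entropies are
\[
S_q(f)=\frac1{1-q}\ln\int_Z f^q\,dm,\qquad
S_q(\rho)=\frac1{1-q}\ln\tau(\rho^q).
\]
At $q=\infty$ they are $-\ln\|f\|_\infty$ and $-\ln\|\rho\|$. At $q=1$ they are
$S(f)=-\int f\ln f\,dm$ and $S(\rho)=-\tau(\rho\ln\rho)$.

The main theorem of \cite{Rumin12} assumes that
\begin{equation}\label{eq:product}
\mu_{PQ}\leq\mu_P\otimes\mu_Q
\end{equation}
for some $\sigma$-finite measures $\mu_P$ and $\mu_Q$, which implies our
finiteness assumption. It says that the densities $\varrho_P=d\nu_P/d\mu_P$
and $\varrho_Q=d\nu_Q/d\mu_Q$ exist and that
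\begin{equation}\label{eq:Rumin}
S(\varrho_P)+S(\varrho_Q)\geq S(\rho)
\end{equation}
whenever the left side makes sense. This extends inequalities of Frank and
Lieb \cite{FL}; see also \cite{BCCRR}. In finite dimension, better use of
$\mu_{PQ}$ was later made by Coles and Piani \cite{CP} and by Rotundo and
Schwonnek \cite{RS}, who also asked for R\'enyi versions of their bound.

Inequality \eqref{eq:Rumin} would be the subadditivity of classical entropy if
$\nu_P$ and $\nu_Q$ were the marginals of a density on $X\times Y$ as mixed as
$\rho$. We determine to what extent such densities exist, without assuming
\eqref{eq:product}. Let
\[
\Gamma(\rho)=\bigl\{w\geq0 : w\,\mu_{PQ}\text{ has marginals $\nu_P$ and
$\nu_Q$}\bigr\}.
\]
Entropies of $w$ always refer to $\mu_{PQ}$, and we set $S(w)=-\infty$ if
$w\ln_+w$ is not integrable. Let $\delta_q\in[0,\infty]$ be the least constant
such that
\begin{equation}\label{eq:main}
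\sup_{w\in\Gamma(\rho)}S_q(w)\geq S_q(\rho)-\delta_q
\end{equation}
for all $H$, $P$, $Q$ and $\rho$.

\begin{thm}\label{thm:loss}
There are absolute constants $c_1,c_2>0$ such that:
\begin{enumerate}
\item $\delta_q=0$ for $0<q\leq3/2$;
\item $c_1(q-\frac32)\leq\delta_q\leq\min\bigl(c_2(q-\frac32),\ln2\bigr)$ for
$3/2<q\leq2$, and $\delta_2=\ln2$;
\item $\delta_q=\infty$ for $2<q\leq\infty$.
\end{enumerate}
\end{thm}

The case $q=1$ contains \eqref{eq:Rumin}. In \S\ref{sec:examples} we compare
it with later bounds, and state a remainder term for \eqref{eq:Rumin}.

The best density in \eqref{eq:main} may depend on $q$. The next two results
give one density for a whole class of entropies. Call
$\varphi:[0,\infty)\to[0,\infty)$ a \emph{Young function} if it is convex,
$\varphi(0)=0$ and $\varphi(t)/t\to\infty$ at infinity. For $R\geq1$ we
consider the inequality
\begin{equation}\label{eq:dom}
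R\int_{X\times Y}\varphi(w/R)\,d\mu_{PQ}\leq\tau(\varphi(\rho)).
\end{equation}
For $R=1$, its validity for all Young functions means that $\rho$ majorizes $w$.

\begin{thm}\label{thm:bit}
For all $P$, $Q$ and $\rho$, there is $w\in\Gamma(\rho)$ satisfying
\eqref{eq:dom} with $R=2$ for every Young function with concave derivative.
In particular
\[
S_q(w)\geq S_q(\rho)-\ln2\qquad\text{for all }0<q\leq2 .
\]
The constant $R=2$ is optimal, even for pure states and pairs of bases.
\end{thm}

By Theorem~\ref{thm:loss}(3), no value of $R$ works for all Young functions if
both marginals are kept exact. The trade-off between these requirements can be
computed. For $K_P,K_Q\geq1$, not both equal to $1$, put
\begin{equation}\label{eq:R0}
R_0=\begin{cases}
\dfrac{K_PK_Q}{\bigl(\sqrt{K_P-1}+\sqrt{K_Q-1}\bigr)^2}
&\text{if }(K_P-1)(K_Q-1)\leq1,\\[3mm]
1&\text{otherwise.}
\end{cases}
\end{equation}

\begin{thm}\label{thm:major}
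For all $P$, $Q$ and $\rho$, there is a probability measure $w\,\mu_{PQ}$,
with marginals at most $K_P\nu_P$ and $K_Q\nu_Q$, such that \eqref{eq:dom}
holds with $R=R_0$ for every Young function. In particular
\[
S_q(w)\geq S_q(\rho)-\ln R_0\qquad\text{for all }0<q\leq\infty .
\]
For each pair $(K_P,K_Q)$ the constant $R_0$ is optimal.
\end{thm}

For example, $\rho$ always majorizes a density whose marginals are at most
$2\nu_P$ and $2\nu_Q$. In \S\ref{sec:applications} we use
Theorem~\ref{thm:major} to find all the triples of R\'enyi orders for which
\eqref{eq:Rumin} remains true.

The proofs go by duality from trace inequalities, as in
\cite{FL,Rumin12,RS,BSW}. For matrices, the case $q=1$ of
Theorem~\ref{thm:loss} is dual to the Golden--Thompson inequality. The range
$q\leq3/2$ is dual to its recent extension to functions with convex second
derivative, due to Kumar and Meka \cite[Thm.~9]{KM}. That class of functions
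appeared earlier in Hein\"avaara's comparison of free and classical
convolutions \cite{Heinavaara}. The results beyond $q=3/2$ need inequalities
outside this class, which we prove in \S\ref{sec:trace}. We do not determine
the exact value of $\delta_q$ for $3/2<q<2$.

\section{First examples}
\label{sec:examples}

\subsection{Pair of bases}

Let $P$ and $Q$ come from orthonormal bases $(e_i)$ and $(f_j)$ of $\C^d$. The
Liouville measure is the matrix $c_{ij}=|\langle e_i,f_j\rangle|^2$. Write $h$
for the Shannon entropy of a probability vector. If $\pi_{ij}=w_{ij}c_{ij}$,
then $S(w)=h(\pi)+\sum\pi_{ij}\ln c_{ij}$. Thus $\delta_1=0$ gives
\begin{equation}\label{eq:bases}
h(\nu_P)+h(\nu_Q)\geq S(\rho)
+\min_\pi\Bigl(I(\pi)-\sum_{i,j}\pi_{ij}\ln c_{ij}\Bigr),
\end{equation}
where $\pi$ runs over the couplings of $\nu_P$ and $\nu_Q$, and $I(\pi)\geq0$
is the mutual information.

Discarding $I(\pi)$ and bounding $c_{ij}$ by the maximum of its row, or of its
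column, gives the bounds of \cite{CP} in the absence of memory. Their average
is the bound of \cite[\S2.1]{Rumin12}. Moreover, for $0\leq\lambda,\kappa\leq1$,
Jensen's inequality gives
\[
S(w)-\lambda h(\nu_P)-\kappa h(\nu_Q)
\leq\ln\sum_{i,j}c_{ij}\,\nu_P(i)^\lambda\nu_Q(j)^\kappa
\leq\ln\|(c_{ij})\|_{\ell^{1/\kappa}\to\ell^{1/(1-\lambda)}} .
\]
Hence \eqref{eq:bases} also implies the whole family of bounds in \cite{RS}.

At $q=2$, consider the signed density
$w_{ij}=\operatorname{Re}\tau(\rho\,\Pi_{e_i}\Pi_{f_j})/c_{ij}$, defined where
$c_{ij}\neq0$. It has the right marginals, and
\[
\sum_{i,j} w_{ij}^2c_{ij}\leq\sum_{i,j}|\langle\rho e_i,f_j\rangle|^2=\tau(\rho^2).
\]
The loss $\delta_2=\ln2$ is therefore the exact price of positivity.

\subsection{Commuting measures}

Let $(P_i)$ and $(Q_j)$ be commuting projection valued measures on $\C^d$.
Every $w\in\Gamma(\rho)$ defines a state $\sum w_{ij}P_iQ_j$, with the
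measurements of $\rho$ and the entropies of $w$. So for $q\leq3/2$ the left
side of \eqref{eq:main} is precisely the largest entropy of a state with the
given measurements. Every matrix of nonnegative integers is the Liouville
measure of such a pair. For these measures, no better bound in terms of
$\mu_{PQ}$, $\nu_P$ and $\nu_Q$ is possible.

\subsection{Rumin's result}

Even when $\mu_{PQ}$ is a product, as for position and momentum on $\R^n$, the
method improves \eqref{eq:Rumin}. The gain measures how far
$\varrho_P\otimes\varrho_Q$ exceeds the largest eigenvalue of $\rho$. Let
$e_4(u)=\sum_{k\geq4}u^k/k!$.

\begin{thm}\label{thm:remainder}
Assume \eqref{eq:product}, and that no $\infty-\infty$ occurs in
$S(\varrho_P)$, $S(\varrho_Q)$ or their sum. Then
\[
S(\varrho_P)+S(\varrho_Q)\geq S(\rho)+\|\rho\|\int_{X\times Y}
e_4\Bigl(\ln_+\frac{\varrho_P(x)\varrho_Q(y)}{\|\rho\|}\Bigr)
\,d\mu_P(x)\,d\mu_Q(y).
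\]
\end{thm}

The proof is in \S\ref{sec:positive}. The fourth order vanishing of $e_4$ is
optimal. Indeed, take the eigenbases of the Pauli matrices $\sigma_z,\sigma_x$,
let $\mu_P$ and $\mu_Q$ give mass $2^{-1/2}$ to each point, and let
$\rho=\frac12(1+\eps\sigma_z+\eps\sigma_x)$. As $\eps\searrow0$, the deficit in
\eqref{eq:Rumin} is equivalent to $\eps^4/6$, while the maximum of
$\ln(\varrho_P\varrho_Q/\|\rho\|)$ is equivalent to $(2-\sqrt2)\eps$.

\section{Proofs of the theorems and related comments}
\label{sec:proofs}

\subsection{Three trace inequalities}
\label{sec:trace}

Let $A$ and $B$ be Hermitian matrices of the same size, with spectral
resolutions $\Pi_A$ and $\Pi_B$. Their Liouville measure $\mu_{AB}$ on $\R^2$
satisfies
\[
\int f(a)g(b)\,d\mu_{AB}=\tau(f(A)g(B)).
\]
We write $x_\pm=\max(\pm x,0)$. The first lemma is the key to
Theorem~\ref{thm:bit}.

\begin{lemma}\label{lem:two}
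One has $\displaystyle\tau\bigl((A-B)_+^2\bigr)\leq2\int(a-b)_+^2\,d\mu_{AB}$.
\end{lemma}

\begin{proof}
Set $\Psi(A,B)=\int(a-b)|a-b|\,d\mu_{AB}$. Since
$\int(a-b)^2d\mu_{AB}=\tau((A-B)^2)$, we have
\begin{equation}\label{eq:Psi}
|\Psi(A,B)|\leq\tau((A-B)^2).
\end{equation}
We claim that $\Psi$ is nondecreasing in $A$ for the operator order. The
formula $x|x|=\frac4\pi\int_0^\infty(tx-\sin tx)\,t^{-3}dt$ gives
\[
\Psi(A,B)=\frac4\pi\int_0^\infty
\Bigl(t\,\tau(A-B)-\operatorname{Im}\tau(e^{itA}e^{-itB})\Bigr)\frac{dt}{t^3}.
\]
By Duhamel's formula, the derivative of the bracket with respect to $A$, in a
direction $V\geq0$, is
\[
t\int_0^1\Bigl(\tau(V)-\operatorname{Re}\tau\bigl(V
e^{i(1-\theta)tA}e^{-itB}e^{i\theta tA}\bigr)\Bigr)d\theta .
\]
This is nonnegative because $|\tau(VU)|\leq\tau(V)$ for every unitary $U$. The
claim follows.

Now let $C=A-B$. Then $A\geq B-C_-$, so the claim and \eqref{eq:Psi} give
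\[
\Psi(A,B)\geq\Psi(B-C_-,B)\geq-\tau(C_-^2).
\]
As $2x_+^2=x^2+x|x|$, we conclude that
\[
2\int(a-b)_+^2\,d\mu_{AB}=\tau(C^2)+\Psi(A,B)\geq\tau(C_+^2).\qedhere
\]
\end{proof}

In the next lemma the constant equals $1$ at $\gamma=3$, and that case is due
to Kumar and Meka \cite{KM}. We need the behaviour for $\gamma<3$.

\begin{lemma}\label{lem:three}
Let $2<\gamma\leq3$, $r=\gamma-1$ and
$k_r=\max_{x\geq0}(2x^{r-1}-x^r)=2^r(r-1)^{r-1}r^{-r}$. Then
\[
\tau\bigl((A-B)_+^\gamma\bigr)\leq
k_r\Bigl(\frac2{r(r-1)}\Bigr)^{r/2}\int(a-b)_+^\gamma\,d\mu_{AB}.
\]
\end{lemma}

\begin{proof}
Consider
\[
C_t=\min(A,t)-\min(B,t)=(t-B)_+-(t-A)_+ .
\]
This is a continuous, piecewise affine path going from $0$ to $A-B$ as $t$
increases. Its derivative is $E_t-F_t$, where $E_t=\Pi_A((t,\infty))$ and
$F_t=\Pi_B((t,\infty))$. Put $G_t=(C_t)_+^r$. Since $F_t\geq F_tE_tF_t$,
\begin{equation}\label{eq:flow}
\begin{split}
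\tau\bigl((A-B)_+^\gamma\bigr)&=\gamma\int_\R\tau\bigl(G_t(E_t-F_t)\bigr)dt\\
&\leq\gamma\sum_v\int_{-\infty}^{a_v}
\bigl(\langle G_tv,v\rangle-\langle G_tF_tv,F_tv\rangle\bigr)dt ,
\end{split}
\end{equation}
where $v$ runs over an orthonormal eigenbasis of $A$, with $Av=a_vv$.

Fix $v$. For $t<a_v$, set $\xi_t=C_tv=(t-B)_+v$ and $\eta_t=v-F_tv$. The last
integrand in \eqref{eq:flow} equals
\[
2\operatorname{Re}\langle(C_t)_+^{r-1}\xi_t,\eta_t\rangle
-\langle(C_t)_+^r\eta_t,\eta_t\rangle .
\]
By scaling, $2x^{r-1}yz-x^rz^2\leq k_r\,y^rz^{2-r}$ for $x,y,z\geq0$. Apply
this to each coordinate in an eigenbasis of $C_t$, and sum using H\"older's
inequality. The integrand is then at most $k_r\|\xi_t\|^r\|\eta_t\|^{2-r}$.

Let $m_v=\langle(a_v-B)_+^\gamma v,v\rangle$. Expanding $v$ in an eigenbasis of
$B$, we find
\[
\int_{-\infty}^{a_v}(a_v-t)^{r-2}\|\xi_t\|^2dt=\frac{2\,m_v}{(r-1)r\gamma},
\qquad
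\int_{-\infty}^{a_v}(a_v-t)^{r}\|\eta_t\|^2dt=\frac{m_v}\gamma .
\]
Take the product of these integrands to the powers $r/2$ and $1-r/2$. The
weights cancel, and H\"older's inequality yields
\[
\gamma\int_{-\infty}^{a_v}\|\xi_t\|^r\|\eta_t\|^{2-r}dt
\leq\Bigl(\frac2{r(r-1)}\Bigr)^{r/2}m_v .
\]
It remains to note that $\sum_vm_v=\int(a-b)_+^\gamma\,d\mu_{AB}$.
\end{proof}

The third lemma combines the geometry of two projections, used in uncertainty
principles since Landau and Pollak \cite{LP}, with an integration over
spectral levels in the spirit of \cite{Rumin11}. Observe that \eqref{eq:R0}
can be written
\begin{equation}\label{eq:R0sup}
R_0=\sup_{0<\lambda\leq1}\frac{K_PK_Q\,\lambda}{(K_P-1+\lambda)(K_Q-1+\lambda)}
\geq1 .
\end{equation}

\begin{lemma}\label{lem:one}
If $A,B\geq0$ and $c\in\R$, then
\[
\tau\bigl((c-K_PA-K_QB)_+\bigr)\leq R_0\int(c-a-b)_+\,d\mu_{AB}.
\]
\end{lemma}

\begin{proof}
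For orthogonal projections $E,F$, let $T(E,F)=1-K_P(1-E)-K_Q(1-F)$. We first
show that
\begin{equation}\label{eq:proj}
\tau(T(E,F)_+)\leq R_0\,\tau(EF).
\end{equation}
The space is an orthogonal sum of lines and planes invariant under $E$ and
$F$, where both projections have rank one on each plane; see \cite{Halmos}. On
a line, $T(E,F)_+=EF$. On a plane, the eigenvalues $\lambda$ of $T(E,F)$ are
at most $1$ and are the roots of
\begin{equation}\label{eq:char}
(K_P-1+\lambda)(K_Q-1+\lambda)=K_PK_Q\,\tau(EF).
\end{equation}
At most one of them is positive, so \eqref{eq:R0sup} gives \eqref{eq:proj}.

The lemma is trivial if $c\leq0$. Otherwise, let $E_t=\Pi_A([0,t])$ and
$F_t=\Pi_B([0,c-t])$. We have $\int_0^c(1-E_t)dt\leq A$ and
$\int_0^c(1-F_t)dt\leq B$, whence
\[
c-K_PA-K_QB\leq\int_0^cT(E_t,F_t)_+\,dt .
\]
The right side is positive. By \eqref{eq:proj}, its trace is at most
$R_0\int_0^c\tau(E_tF_t)dt=R_0\int(c-a-b)_+d\mu_{AB}$.
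\end{proof}

\subsection{From trace inequalities to densities}

The conjugate $\varphi^*(x)=\sup_{t\geq0}(xt-\varphi(t))$ of a Young function
is finite and convex on $\R$, and vanishes for $x\leq0$.

\begin{prop}\label{prop:duality}
Let $K_P,K_Q,R\geq1$, and let $\mathcal F$ be a nonempty convex set of Young
functions. Suppose that
\begin{equation}\label{eq:hyp}
\tau\bigl(\varphi^*(c-K_PA-K_QB)\bigr)\leq R\int\varphi^*(c-a-b)\,d\mu_{AB}
\end{equation}
for all $\varphi\in\mathcal F$, $c\geq0$ and matrices $A,B\geq0$. Then for all
$P$, $Q$ and $\rho$ there is a probability measure $w\,\mu_{PQ}$, with
marginals at most $K_P\nu_P$ and $K_Q\nu_Q$, such that \eqref{eq:dom} holds for
all $\varphi\in\mathcal F$. If $K_P=K_Q=1$, then $w\in\Gamma(\rho)$.
\end{prop}

\begin{proof}
Take finite Borel partitions $(\Omega_i)_{i\in I}$ of $X$ and
$(\Omega'_j)_{j\in J}$ of $Y$. Write $p_i=\nu_P(\Omega_i)$,
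$p'_j=\nu_Q(\Omega'_j)$ and
$\mu_{ij}=\mu_{PQ}(\Omega_i\times\Omega'_j)\in[0,\infty]$.

\smallskip
\emph{Step 1: reduction to matrices.} Let $\varphi\in\mathcal F$, let
$c,a_i,b_j\geq0$, and set $x_{ij}=c-a_i-b_j$. We show that
\begin{equation}\label{eq:dual}
c\,\tau(\rho)-K_P\sum_ia_ip_i-K_Q\sum_jb_jp'_j-\tau(\varphi(\rho))
\leq R\sum_{x_{ij}>0}\mu_{ij}\,\varphi^*(x_{ij}),
\end{equation}
provided $\mu_{ij}<\infty$ whenever $x_{ij}>0$. Note that
$\tau(\varphi(\rho))\leq\varphi(1)$. By truncating the spectral sum of $\rho$,
it is enough to treat a positive operator $\rho$ with finite dimensional range
$V$.

The isometry $v\mapsto(P(\Omega_i)^{1/2}v)_i$ identifies $H^I$ with a sum
$H\oplus H_1$. Likewise $Q$ gives $H^J=H\oplus H_2$. In
$H\oplus H_1\oplus H_2$, let $\tilde P_i$ and $\tilde Q_j$ be the projections
onto the $i$-th summand of $H^I$ and the $j$-th summand of $H^J$. Their
compressions to $H$ are $P(\Omega_i)$ and $Q(\Omega'_j)$. Moreover
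$\tilde P_i\tilde Q_j=\tilde P_i\Pi_H\tilde Q_j$, and so
$\|\tilde P_i\tilde Q_j\|_{HS}^2=\mu_{ij}$.

Let $E_i\leq\tilde P_i$ and $F_j\leq\tilde Q_j$ be the projections onto
$\tilde P_iV$ and $\tilde Q_jV$. These subspaces span a finite dimensional
space $L$ containing $V$. On $V$ we have $E_i=\tilde P_i$ and
$F_j=\tilde Q_j$. Therefore
\[
\tau(\rho E_i)=p_i,\qquad\tau(\rho F_j)=p'_j,\qquad\tau(E_iF_j)\leq\mu_{ij}.
\]
Define on $L$
\[
A=\sum_ia_iE_i+c\Bigl(1-\sum_iE_i\Bigr),\qquad
B=\sum_jb_jF_j+c\Bigl(1-\sum_jF_j\Bigr),
\]
and $T=c-K_PA-K_QB$. The left side of \eqref{eq:dual} is
$\tau(\rho T)-\tau(\varphi(\rho))$. This is at most $\tau(\varphi^*(T))$, by
the Young and Jensen inequalities in an eigenbasis of $\rho$. Now apply
\eqref{eq:hyp}. The terms involving $1-\sum E_i$ or $1-\sum F_j$ have
$c-a-b\leq0$ and vanish. This proves \eqref{eq:dual}.

\smallskip
\emph{Step 2: a discrete density.} Consider arrays $\pi_{ij}\geq0$ that vanish
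where $\mu_{ij}=0$, and put
\[
\Phi_\varphi(\pi)=\sum_{0<\mu_{ij}<\infty}R\mu_{ij}\,
\varphi\bigl(\pi_{ij}/R\mu_{ij}\bigr).
\]
Given $\varphi_1,\dots,\varphi_N\in\mathcal F$, let $\mathcal S$ be the set of
real vectors $(m,u,v,z)$ for which some such array satisfies
\[
m\leq\sum_{i,j}\pi_{ij},\qquad u_i\geq\sum_j\pi_{ij},\qquad
v_j\geq\sum_i\pi_{ij},\qquad z_k\geq\Phi_{\varphi_k}(\pi).
\]
This set is convex, and it is closed because $u$ bounds $\pi$. We claim that
it contains
\[
\zeta=\bigl(1,\,K_Pp,\,K_Qp',\,(\tau(\varphi_k(\rho)))_k\bigr).
\]
If not, there is a linear form
$\ell=cm-\sum a_iu_i-\sum b_jv_j-\sum\lambda_kz_k$ with
$\sup_{\mathcal S}\ell<\ell(\zeta)$. Since the supremum is finite, all of
$c,a_i,b_j,\lambda_k$ are nonnegative, and $x_{ij}=c-a_i-b_j\leq0$ wherever
$\mu_{ij}=\infty$. The strict inequality survives a small increase of
$\lambda_1$, because $z_1\geq0$ on $\mathcal S$. We may thus normalize
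$\sum\lambda_k=1$, so that $\varphi=\sum\lambda_k\varphi_k\in\mathcal F$.
Maximizing in each $\pi_{ij}$ shows that $\sup_{\mathcal S}\ell$ is the right
side of \eqref{eq:dual}. But $\ell(\zeta)$ is its left side, a contradiction.

Hence some array $\pi$ is associated with $\zeta$. Young functions are
nondecreasing, so we can scale $\pi$ down to have total mass one. Let $w$
equal $\pi_{ij}/\mu_{ij}$ on the cells with $0<\mu_{ij}<\infty$, and $0$ on the
others. It satisfies \eqref{eq:dom} for $\varphi_1,\dots,\varphi_N$.

\smallskip
\emph{Step 3: the limit.} Fix $\varphi_1\in\mathcal F$. Step 2 provides a net
$(w_\iota)$, indexed by the pairs of finite partitions and the finite subsets
of $\mathcal F$ containing $\varphi_1$, ordered by refinement and inclusion.
As $\varphi_1$ is superlinear, the net is uniformly integrable on each of the
sets $Z_n=X_n\times Y_n$, which have finite measure. By the Dunford--Pettis
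and Tychonoff theorems, a subnet converges weakly in every $L^1(Z_n)$ to a
function $w\geq0$. Convex integral functionals are weakly lower
semicontinuous, so \eqref{eq:dom} holds for all $\varphi\in\mathcal F$, first
on $Z_n$ and then on $X\times Y$.

Let $\Omega\subset X$ be a Borel set. Once the partitions are fine enough that
$\Omega$, $X_n$ and $Y_n$ are unions of cells, we have
\begin{gather*}
1-K_P\nu_P(X\setminus X_n)-K_Q\nu_Q(Y\setminus Y_n)
\leq\int_{Z_n}w_\iota\,d\mu_{PQ}\leq1,\\
\int_{Z_n\cap(\Omega\times Y)}w_\iota\,d\mu_{PQ}\leq K_P\nu_P(\Omega).
\end{gather*}
The other marginal is treated in the same way. Passing to the limit in
$\iota$, and then in $n$, gives the assertions on the mass and the marginals.
For the last statement, note that two probability measures are equal if one
dominates the other.
\end{proof}

\subsection{The entropy bounds}
\label{sec:positive}

\emph{Existence in Theorem~\ref{thm:bit}.} Let $\mathcal F$ be the set of Young
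functions with concave derivative. It is convex. For $\varphi\in\mathcal F$,
the derivative $\varphi'$ is concave, nondecreasing and unbounded, hence
strictly increasing. Its inverse, extended by $0$ to the left of
$\varphi'(0)\geq0$, is convex and equals $(\varphi^*)'$. Thus
\[
\varphi^*(x)=\int_{[0,\infty)}(x-s)_+^2\,dm(s)
\]
for a positive measure $m$. Apply Lemma~\ref{lem:two} to the pair $(c-s-A,B)$
and integrate in $s$. This gives \eqref{eq:hyp} with $K_P=K_Q=1$ and $R=2$,
and Proposition~\ref{prop:duality} provides $w$.

\smallskip
\emph{Existence in Theorem~\ref{thm:major}.} Let $\mathcal F$ be the set of all
Young functions. Each $\varphi^*$ is a positive superposition of functions
$(x-s)_+$. So Lemma~\ref{lem:one} gives \eqref{eq:hyp} with $R=R_0$, and
Proposition~\ref{prop:duality} applies again.

\smallskip
\emph{The R\'enyi bounds in both theorems.} For $1<q<\infty$, take
$\varphi(t)=t^q$, whose derivative is concave if $q\leq2$. For $q=\infty$, take
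$(t-\|\rho\|)_+^2$. For $q=1$ and $q<1$, let $\varphi(t)$ be $t\ln t$ and
$-t^q$ respectively, and set
\[
\varphi_n(t)=\varphi(t+1/n)-\varphi(1/n)+t^2/n .
\]
Up to a linear term, which does not affect \eqref{eq:dom}, this is a Young
function with concave derivative. Since $\varphi_n\searrow\varphi$, monotone
convergence gives \eqref{eq:dom} for $\varphi$. In every case we get
$S_q(w)\geq S_q(\rho)-\ln R$.

\smallskip
\emph{Upper bounds on $\delta_q$ for $q>1$.} For $\gamma\geq1$, let
$R_\gamma\in[1,\infty]$ be the best constant, over all Hermitian matrices, in
\[
\tau\bigl((A-B)_+^\gamma\bigr)\leq R_\gamma\int(a-b)_+^\gamma\,d\mu_{AB}.
\]
We claim that
\begin{equation}\label{eq:deltaR}
\delta_q=\ln R_\gamma\qquad\text{for }1<q\leq\infty,\quad
\frac1q+\frac1\gamma=1 .
\end{equation}
To prove $\geq$, let $C=A-B$ with $C_+\neq0$. Take $P=\Pi_A$, $Q=\Pi_B$, and
$\rho$ proportional to $C_+^{\gamma-1}$, understood as $\Pi_C((0,\infty))$ if
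$\gamma=1$. For $w\in\Gamma(\rho)$ we have, with Schatten norms on the left,
\[
\|C_+\|_\gamma\|\rho\|_q=\tau(\rho C)=\int(a-b)\,w\,d\mu_{AB}
\leq\|(a-b)_+\|_\gamma\|w\|_q .
\]
Since $S_q=-\gamma\ln\|\cdot\|_q$, this gives $\delta_q\geq\ln R_\gamma$. For
$q<\infty$, the reverse inequality is Proposition~\ref{prop:duality} with
$\mathcal F=\{t^q/q\}$. For $q=\infty$ it is trivial, as $R_1=\infty$ by
\S\ref{sec:optimal}.

The constant $R_\gamma$ is nonincreasing in $\gamma$ by the argument of
Aizenman and Lieb \cite{AL}: if $\gamma'>\gamma$, then $x_+^{\gamma'}$ is a
multiple of $\int_0^\infty(x-s)_+^\gamma s^{\gamma'-\gamma-1}ds$.
Lemmas~\ref{lem:two} and~\ref{lem:three} therefore give $R_\gamma\leq2$ for
$\gamma\geq2$, and $R_\gamma=1$ for $\gamma\geq3$. The constant of
Lemma~\ref{lem:three} is smooth near $\gamma=3$, so $\ln R_\gamma=O(3-\gamma)$
on $[2,3]$. Finally,
\begin{equation}\label{eq:compare}
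2\bigl(q-\tfrac32\bigr)\leq3-\gamma\leq4\bigl(q-\tfrac32\bigr)
\qquad\text{for }\tfrac32\leq q\leq2 .
\end{equation}
This proves the upper bounds of Theorem~\ref{thm:loss} for $q>1$.

\smallskip
The orders $q\leq1$ and the remainder term need an approximation.

\begin{lemma}\label{lem:approx}
Let $g>0$ be continuous on an open interval $I$. Suppose that
$\psi(x)=\int_I(x-s)_+^3g(s)\,ds$ is finite for some $x$, and put
$\varphi(t)=\sup_x(xt-\psi(x))$ for $t\geq0$. Then there are
$w_n\in\Gamma(\rho)$, with $\varphi(w_n)_+$ integrable, such that
\[
\limsup_n\int\varphi(w_n)\,d\mu_{PQ}\leq\tau(\varphi(\rho))\in[-\infty,\infty).
\]
\end{lemma}

\begin{proof}
Define $\psi_n$ and $\varphi_n$ in the same way from nontrivial compact
intervals $[s_n,s_n']\nearrow I$. Then $\varphi_n(t)-s_nt$ is a Young function
with conjugate $\psi_n(x+s_n)$. Since $R_3=1$, Proposition~\ref{prop:duality}
gives $w_n\in\Gamma(\rho)$ such that $\varphi_n(w_n)$ is integrable and
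\[
\int\varphi(w_n)\,d\mu_{PQ}\leq\int\varphi_n(w_n)\,d\mu_{PQ}
\leq\tau(\varphi_n(\rho))<\infty .
\]
The $\varphi_n$ decrease to a finite convex function whose conjugate is
$\sup_n\psi_n=\psi$. This limit therefore equals $\varphi$ on $(0,\infty)$, and
both vanish at $0$. We conclude by monotone convergence.
\end{proof}

\emph{The case $q\leq1$ of Theorem~\ref{thm:loss}.} For $q=1$, use $I=\R$ and
$\psi(x)=e^x$, so that $\varphi(t)=t\ln t-t$. For $q<1$, put $\beta=q/(1-q)$.
Use $I=(-\infty,0)$, with $\psi(x)=|x|^{-\beta}/\beta$ on $I$ and $\psi=\infty$
elsewhere, so that $\varphi(t)=-t^q/q$. In both cases Taylor's formula shows
that $\psi$ has the required form, with $g=\psi^{(4)}/6$.
Lemma~\ref{lem:approx} gives $\delta_q=0$.

\smallskip
\emph{Proof of Theorem~\ref{thm:remainder}.} Put $M=\|\rho\|$. Apply
Lemma~\ref{lem:approx} with $I=(-\infty,\ln M)$ and $g(s)=e^s/6$. Then
\[
0\leq\psi(x)=e^x-M\,e_4\bigl((x-\ln M)_+\bigr).
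\]
For $t\leq M$ we have $\varphi(t)=t\ln t-t$, so $\tau(\varphi(\rho))=-S(\rho)-1$.
Let $u(x,y)=\ln\varrho_P(x)+\ln\varrho_Q(y)$, which is finite almost everywhere
for $w_n\mu_{PQ}$, and set $\psi(-\infty)=0$. Integrate Young's inequality
$w_nu\leq\varphi(w_n)+\psi(u)$ against $\mu_{PQ}$, let $n\to\infty$, and use
\eqref{eq:product}. We obtain
\[
-S(\varrho_P)-S(\varrho_Q)\leq-S(\rho)-1+\int\psi(u)\,d\mu_P\,d\mu_Q .
\]
Since $\int e^u\,d\mu_P\,d\mu_Q=1$, this is the claimed inequality.\qed

\subsection{Optimality}
\label{sec:optimal}

Four finite dimensional examples complete the proofs of
Theorems~\ref{thm:loss}, \ref{thm:bit} and~\ref{thm:major}.

\smallskip
\textbf{The loss of one bit.} On $\C^n$, with canonical basis $(e_j)$, let
$B=\operatorname{diag}(1,\dots,n)$. Let $\Pi$ be the projection onto the line
spanned by $(1,\dots,1)$, and let $A=B+\eps\Pi$. As $\eps\searrow0$, the matrix
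$A$ has simple eigenvalues $a_i\to i$, with unit eigenvectors $v_i\to e_i$.
From $(a_i-j)\langle v_i,e_j\rangle=\eps\langle\Pi v_i,e_j\rangle$ we get
\[
\limsup_{\eps\searrow0}\eps^{-2}\int(a-b)_+^2\,d\mu_{AB}
\leq\sum_{i\geq j}|\langle\Pi e_i,e_j\rangle|^2=\frac{n+1}{2n}.
\]
Since $\tau((A-B)_+^2)=\eps^2$ and $n$ is arbitrary, $R_2=2$ and
$\delta_2=\ln2$. The state used in the proof of \eqref{eq:deltaR} is here the
pure state $\Pi$. This also gives the optimality in Theorem~\ref{thm:bit}.

\smallskip
\textbf{The threshold $q=3/2$.} Let $A=3+\sigma_z$ and $B=\sigma_x$. The
eigenvalues of $A-B$ are $3\pm\sqrt2$, while $a-b$ takes the values $1,3,5$
with Liouville masses $\frac12,1,\frac12$. The binomial series gives
\[
\tau\bigl((A-B)_+^\gamma\bigr)-\int(a-b)_+^\gamma\,d\mu_{AB}
=\sum_{k\geq2}\binom\gamma{2k}3^{\gamma-2k}\bigl(2^{k+1}-4^k\bigr).
\]
For $2<\gamma<3$ every term is positive, and the first one is
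$3^{\gamma-5}\gamma(\gamma-1)(\gamma-2)(3-\gamma)$. So $\ln R_\gamma$ is at
least a positive multiple of $3-\gamma$ on $[5/2,3]$, and hence on $[2,3]$ by
monotonicity. With \eqref{eq:deltaR} and \eqref{eq:compare}, this is the lower
bound in Theorem~\ref{thm:loss}(2).

\smallskip
\textbf{The threshold $q=2$.} Let $A$ and $B$ be the projections onto two lines
of $\C^2$ at angle $\theta$. Then $\tau((A-B)_+^\gamma)=\sin^\gamma\theta$,
whereas $\int(a-b)_+^\gamma d\mu_{AB}=\sin^2\theta$. Letting $\theta\to0$ gives
$R_\gamma=\infty$ for $1\leq\gamma<2$, which is Theorem~\ref{thm:loss}(3).

\smallskip
\textbf{The constant $R_0$.} Given $0<\lambda\leq1$, choose rank one
projections $E,F$ on $\C^2$ satisfying \eqref{eq:char}. Let $P=(E,1-E)$ and
$Q=(F,1-F)$, and let $\rho$ be a pure eigenstate of $T(E,F)$ for the eigenvalue
$\lambda$. Suppose that $w$ is as in Theorem~\ref{thm:major}, with a constant
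$R$ in place of $R_0$. Then $w\leq R$, by the case $q=\infty$. The mass of the
cell $(E,F)$ is thus at most $R\,\tau(EF)$. It is also at least
\[
1-K_P\,\tau(\rho(1-E))-K_Q\,\tau(\rho(1-F))=\lambda .
\]
By \eqref{eq:char} and \eqref{eq:R0sup}, it follows that $R\geq R_0$.

\section{Applications to R\'enyi entropies and homogeneous spaces}
\label{sec:applications}

\subsection{The range of R\'enyi orders}

We return to hypothesis \eqref{eq:product}, and ask for which orders
\begin{equation}\label{eq:Renyi}
S_\alpha(\varrho_P)+S_\beta(\varrho_Q)\geq S_q(\rho).
\end{equation}
For pairs of bases in finite dimension, relations of this type follow from the
chain rules of Dupuis \cite{Dupuis}; see \cite{MT}. Theorem~\ref{thm:major}
gives the exact range for general POVM, which turns out to be the same as for
commuting ones. Write $\bar\alpha=\alpha/(1-\alpha)$ for $\alpha\neq1$, and
$\overline{\infty}=-1$.

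\begin{thm}\label{thm:Renyi}
Let $0<\alpha\leq\beta\leq\infty$ and $0<q\leq\infty$. Inequality
\eqref{eq:Renyi} holds for all data satisfying \eqref{eq:product} for which
the two entropies on the left are finite, if and only if one of the following
conditions is met:
\begin{enumerate}
\item $\beta\leq1\leq q$;
\item $\beta\leq q<1$ and $\bar\alpha+\bar\beta\leq\bar q$;
\item $\alpha<1<\beta\leq q$ and $\bar\alpha+\bar\beta\leq\bar q$.
\end{enumerate}
\end{thm}

\begin{proof}
R\'enyi entropies are nonincreasing in the order, so case (1) follows from
\eqref{eq:Rumin}. In the other cases $\beta$ is finite, and we may decrease
$q$ until $\bar\alpha+\bar\beta=\bar q$.

Take $w$ from Theorem~\ref{thm:major} with $K_P=2$ and $K_Q=1$. Then $R_0=2$,
and the second marginal is $\nu_Q$. On the probability space
$(X\times Y,w\mu_{PQ})$, consider the almost surely positive variables
\[
U_0=\varrho_P^\alpha\varrho_Q^\beta/w,\qquad U_1=\varrho_P^{\alpha-1},\qquad
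U_2=\varrho_Q^{\beta-1},\qquad U_3=w^{q-1}.
\]
With $N_P=\int\varrho_P^\alpha d\mu_P$ and $N_Q=\int\varrho_Q^\beta d\mu_Q$, we
have $\E U_0\leq N_PN_Q$, $\E U_1\leq2N_P$ and $\E U_2=N_Q$. Moreover
\[
U_0\,U_1^{\bar\alpha}\,U_2^{\bar\beta}=1/w=U_3^{1+\bar q}.
\]
In case (2), this exhibits $U_3$ as a weighted geometric mean of
$U_0,U_1,U_2$. In case (3), it exhibits $U_2$ as a weighted geometric mean of
$U_0,U_1,U_3$; if $q=\infty$, we omit $U_3$ and bound $w$ by $\|w\|_\infty$. In
both cases H\"older's inequality gives
\[
e^{S_q(w)}\leq(\E U_0)\,(\E U_1)^{\bar\alpha}\,(\E U_2)^{\bar\beta}
\leq2^{\bar\alpha}N_P^{1+\bar\alpha}N_Q^{1+\bar\beta}.
\]
Therefore
\[
S_q(\rho)\leq S_\alpha(\varrho_P)+S_\beta(\varrho_Q)+(1+\bar\alpha)\ln2 .
\]
Apply this to $\rho^{\otimes n}$, $P^{\otimes n}$ and $Q^{\otimes n}$. The
Liouville measure is $\mu_{PQ}^{\otimes n}$, so \eqref{eq:product} persists,
and the three entropies are multiplied by $n$. Dividing by $n$ and letting
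$n\to\infty$ removes the constant.

For the converse, take finite sets $X,Y$ with counting measures, the
coordinate measurements on $H=\ell^2(X\times Y)$, and diagonal states.
Reducing $X$ to a point shows that $\beta\leq q$. If (1) fails, then either
$q<1$ or $\beta>1$.

Suppose that $q<1$, and let $m=\lceil\eps^{-\bar\alpha}\rceil$ and
$n=\lceil\eps^{-\bar\beta}\rceil$. Put mass $1-\eps$ at $(0,0)$, and spread
mass $\eps$ uniformly on $\{1,\dots,m\}\times\{1,\dots,n\}$. As $\eps\to0$, the
left side of \eqref{eq:Renyi} stays bounded. The right side is at least
$(\bar\alpha+\bar\beta-\bar q)\ln(1/\eps)$, which forces (2).

Suppose that $\alpha<1<\beta$, and keep the same $m$. Spread mass $\eps$
uniformly on $\{1,\dots,m\}\times\{0\}$ and mass $1-\eps$ uniformly on
$\{0\}\times\{1,\dots,n\}$. Then $S_\alpha(\varrho_P)$ is bounded independently
of $\eps$ and $n$. Letting $n\to\infty$ in \eqref{eq:Renyi} gives
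\[
O(1)+\bar\beta\ln\eps\geq\ln m+\bar q\ln\eps ,
\]
and $\eps\to0$ forces (3). Finally, if $\beta>1$ and $\alpha\geq1$, then
\eqref{eq:Renyi} would hold in these examples for every $\alpha'<1$ in place
of $\alpha$. This is impossible, since $\overline{\alpha'}\to\infty$ as
$\alpha'\nearrow1$.
\end{proof}

\subsection{Invariant operators}

Let $X$ be a second countable homogeneous space with invariant measure $\mu$,
and let $A$ be an invariant self-adjoint operator on $L^2(X,\mu)$. Take for $P$
the multiplication by characteristic functions, and $Q=\Pi_A$. By
\cite[\S4.1]{Rumin12}, one has $\mu_{PQ}=\mu\otimes\mu_A$ for a measure $\mu_A$
on $\R$, which we assume to be $\sigma$-finite. Theorems~\ref{thm:remainder}
and~\ref{thm:Renyi} then sharpen and extend the spatial-spectral uncertainty
principles of that paper.

Since the density of Theorem~\ref{thm:bit} has exact marginals, it also
reproduces kinetic and potential energies. This gives a bound of
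Lieb--Thirring type whose constant depends neither on $X$ nor on $A$.

\begin{cor}
Let $W$ be a real measurable function on $X$. Let $f_1,\dots,f_n$ be
orthonormal vectors in $D(|A|^{1/2})\cap D(|W|^{1/2})$, with negative energies
$-\mathcal E_i=\langle(A+W)f_i,f_i\rangle$ in the sense of forms. Then
\[
\sum_i\mathcal E_i^2\leq
2\int_X\int_\R\bigl(\lambda+W(x)\bigr)_-^2\,d\mu_A(\lambda)\,d\mu(x).
\]
\end{cor}

\begin{proof}
Let $Z=\sum\mathcal E_i$ and $\rho=Z^{-1}\sum\mathcal E_i\Pi_{f_i}$.
Theorem~\ref{thm:bit} gives $w\in\Gamma(\rho)$ with
$\|w\|_2^2\leq2Z^{-2}\sum\mathcal E_i^2$. The result follows from
\[
Z^{-1}\sum_i\mathcal E_i^2=-\int(\lambda+W(x))\,w\,d\mu_{PQ}
\leq\|(\lambda+W)_-\|_2\,\|w\|_2 .\qedhere
\]
\end{proof}

\end{document}
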